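\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}

\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{question}[lemma]{Question}

\newcommand\Z{{\mathbb Z}}
\newcommand\F{{\mathbb F}}
\newcommand\Q{{\mathbb Q}}
\newcommand\Nott{{\mathcal N}}
\newcommand\ff{{\mathfrak f}}
\newcommand\hh{{\mathfrak h}}
\newcommand\qi{{\mathbf i}}
\newcommand\qj{{\mathbf j}}
\newcommand\qk{{\mathbf k}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SL}{SL}

\begin{document}
\title[Finite Schur-$\sigma$ groups]{Finite Schur-$\sigma$ groups,\\
quaternions and the Nottingham group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For odd $p$, the Galois group of the $p$-class tower of an imaginary quadratic
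field is a Schur-$\sigma$ group. Bartholdi and Bush found finite
Schur-$\sigma$ groups of unbounded derived length for $p=3$. We determine, for
every odd $p$, which abelianizations and derived lengths occur together in a
finite Schur-$\sigma$ group. For $p\ge17$ we prove that every finite $p$-group
is a section of a finite Schur-$\sigma$ group, whose abelianization may be any
finite abelian $p$-group of rank two. For these primes, finite Schur-$\sigma$
groups therefore have unbounded rank and satisfy no common law.
\end{abstract}
\maketitle

\section{Class towers and finite Schur-$\sigma$ groups}

Let $p$ be an odd prime and let $G$ be the Galois group of the maximal
unramified $p$-extension of an imaginary quadratic field. The abelianization of
$G$ is the $p$-class group of the field, and the derived length of $G$ is the
length of its $p$-class tower. Koch and Venkov~\cite{KV} observed that $G$ is a
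\emph{Schur-$\sigma$ group}, that is, a finitely generated pro-$p$ group for
which:
\begin{itemize}
\item[1.] a minimal presentation has as many relations as generators;
\item[2.] the abelianization is finite;
\item[3.] some automorphism $\sigma$ with $\sigma^2=1$ acts on the
abelianization as $-1$.
\end{itemize}
They proved that a finite Schur-$\sigma$ group is generated by two elements.
Unless it is cyclic, it is thus non-abelian with abelianization
$[p^a,p^b]=\Z/p^a\times\Z/p^b$ for some $1\le a\le b$. According to the
heuristics of Boston, Bush and Hajir~\cite{BBH}, every finite Schur-$\sigma$
group should arise from a positive proportion of fields. One would therefore
like to know how complicated these groups can be.

Bartholdi and Bush~\cite[Theorem 2.1]{BB} constructed Schur-$\sigma$ groups of
order $3^{3n+2}$ and derived length $\lfloor\log_2(3n+3)\rfloor$, for all
$n\ge1$. Their groups have abelianization $[3,3]$. They are cyclic central
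extensions of sections of $\SL_2(\Z_3)$, and so have bounded rank. (The
\emph{rank} is the largest number of generators needed by a subgroup, and a
\emph{section} is a quotient of a subgroup.) For other examples
see~\cite{Arr,BBH,BM}. Pink~\cite{Pink} showed that for $p>3$ a two-generator
Schur-$\sigma$ group of the generic Zassenhaus type $(3,3)$ is a product of
three procyclic groups, and is almost surely finite. Ahlqvist and
Pink~\cite{AP} obtained similar conclusions for most groups of this type when
$p=3$. Both papers rest on $p$-adic analytic groups of dimension at most
three. We know of no earlier family of finite Schur-$\sigma$ groups of
unbounded rank.

In Section~\ref{sec:length} we show, for every odd $p$, that each
abelianization $[p^a,p^b]$ occurs with each derived length $\ell\ge2$. In
Section~\ref{sec:sections} we prove our main result: for $p\ge17$, every
finite $p$-group is a section of a finite Schur-$\sigma$ group with any given
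abelianization $[p^a,p^b]$. Here the Nottingham group takes the place of
$\SL_2(\Z_3)$. The last section contains a Lie algebra computation needed for
the proof.

Throughout, $F$ is the free pro-$p$ group on $x,y$, the automorphism $\sigma$
inverts $x$ and $y$, and $[g,h]=g^{-1}h^{-1}gh$. Subgroups are closed and group
presentations are pro-$p$ presentations. An element is \emph{odd} if $\sigma$
inverts it. A finite group with abelianization $[p^a,p^b]$ that is defined by
two odd relators in $F$ is a Schur-$\sigma$ group. For any $g$ the element
\[ g^\flat=(g\,\sigma(g)^{-1})^{1/2} \]
is odd. It lies in every $\sigma$-invariant subgroup containing $g$, and agrees
with $g$ in every $\sigma$-equivariant quotient in which $g$ is odd.

\section{Schur-$\sigma$ groups of given abelianization and derived length}
\label{sec:length}

\begin{theorem}\label{thm:length}
Let $p$ be an odd prime, $1\le a\le b$ and $\ell\ge2$. There is a finite
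Schur-$\sigma$ group with abelianization $[p^a,p^b]$ and derived length
exactly $\ell$.
\end{theorem}

The case $(p,a,b)=(3,1,1)$ is the theorem of~\cite{BB} quoted above, so we
exclude it. As in~\cite{BB}, we perturb one relator of a three-dimensional
analytic group.

Put $s=a+b$. Consider the quaternion order over $\Z_p$ with $\qi^2=p^b$,
$\qj^2=p^a$ and $\qk=\qi\qj=-\qj\qi$. Filter it by giving $p,\qi,\qj,\qk$ the
degrees $1,b/2,a/2,s/2$. For $e>0$ let $U_e$ be the group of elements $g$ of
norm one for which $g-1$ has degree at least $e$, and let $U=U_{1/2}$. Let
$\sigma$ act on $U$ as conjugation by $\qk$, and define an equivariant map
$\pi:F\to U$ by
\[ x\mapsto(1+\qi)(1-\qi)^{-1},\qquad y\mapsto(1+\qj)(1-\qj)^{-1}. \]
Filter $F$ in the same way, using the embedding $x\mapsto1+X$, $y\mapsto1+Y$ in
$\Z_p\langle\!\langle X,Y\rangle\!\rangle$, where $p,X,Y$ have degrees
$1,b/2,a/2$. Then $\pi(F_e)\le U_e$.

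Let $z=[x,y]$, and write $x,y,z$ also for the leading terms of these elements.
By Lazard~\cite[II.1.2 and II.3.2]{Laz}, $\gr F$ is generated by $x,y$ under
the bracket and the operator $P$ of degree one induced by $p$-th powers. On
elements $u$ of degree greater than $1/(p-1)$, the operator $P$ is additive and
$\ad(Pu)=P\circ\ad u$. The only other non-zero homogeneous elements are $\pm y$
when $p=3$ and $a=1$; in that case $\ad(Py)=P\circ\ad y+(\ad y)^3$.

\begin{lemma}\label{lem:U}
The images of $P^mx,P^my,P^mz$, for $m\ge0$, form a basis of $\gr U$. For
suitable $\alpha,\beta\in\F_p^\times$, the kernel of $\gr\pi$ is the smallest
$P$-stable ideal containing
\[ r_1=[z,x]+\alpha P^by\quad\text{and}\quad r_2=[z,y]+\beta P^ax. \]
\end{lemma}
\begin{proof}
For $1\ne g\in U$ the norm condition forces the leading term of $g-1$ to be a
pure quaternion. For the images of $x,y,z$ these terms are $2\qi,2\qj,8\qk$.
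Taking a $p$-th power multiplies the leading term by $p$, except that $2\qj$
becomes $6\qj+8\qj^3=30\qj$ when $p=3$ and $a=1$. So the listed elements map to
non-zero multiples of $p^m\qi,p^m\qj,p^m\qk$, which proves the first claim.

Since $[\qk,\qi]=-2p^b\qj$ and $[\qk,\qj]=2p^a\qi$, we can choose
$\alpha,\beta$ so that $r_1,r_2$ lie in the kernel. Let $I$ be the $P$-stable
ideal they generate. By the rules above, the span of $I$ and the listed
elements is closed under $P$ and under brackets. It is therefore all of
$\gr F$, and $I$ is the kernel.
\end{proof}

As $\gr\pi$ is onto, successive approximation gives $\rho_1,\rho_2\in\ker\pi$
with leading terms $r_1,r_2$. Replacing $\rho_i$ by $\rho_i^\flat$ makes them
odd. For $n>s/2$ let
\[ \Gamma_n=\langle x,y\mid x^{p^n}\rho_1x^{p^n},\ \rho_2\rangle=F/R. \]
The leading terms of these relators are still $r_1,r_2$, so $\gr\Gamma_n$ is a
quotient of $\gr U$.

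\begin{lemma}\label{lem:Gamma}
The group $\Gamma_n$ has abelianization $[p^a,p^b]$, and $F_{n+b+a/2}\le R$.
\end{lemma}
\begin{proof}
The exponent sums of $x$ and $y$ in a relator are the coefficients of $X$ and
$Y$. In the first relator their valuations are $>s/2$ and $b$ respectively; in
the second they are $a$ and $>s/2$. This gives the abelianization.

Put $d=n-s/2$. Say that $g\in R$ has \emph{level} $e$ if $g\in F_e$ and
$\pi(g)\in U_{e+d}$. The classes in degree $e$ of the elements of level $e$,
for all $e$, span a $P$-stable ideal of $\gr F$. It contains $r_1$ and $r_2$,
and hence the kernel of $\gr\pi$.

By the Jacobi identity $[r_1,y]=[r_2,x]$. Therefore
$w=[x^{p^n}\rho_1x^{p^n},y]\,[\rho_2,x]^{-1}\in R$ has degree greater than $s$.
Its image $\pi(w)=\pi([x^{2p^n},y])$ has degree $s+d$ and leading term
$2P^nz$. If $w$ has degree $e<s+d$, its leading term lies in the kernel of
$\gr\pi$, and we can cancel that term by an element of level $e$. Since $e>s$,
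this does not change the leading term of $\pi(w)$. After finitely many steps
$w$ has degree $s+d$, so $P^nz=0$ in $\gr\Gamma_n$. Bracketing with $x$ and $y$
gives $P^{n+b}y=P^{n+a}x=0$. By Lemma~\ref{lem:U}, $\gr\Gamma_n$ vanishes in
all degrees $\ge n+b+a/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:length}]
Suppose first that $\ell\ge3$. The group $U$ is insoluble because $\gr U$ is.
Let $e$ be the least degree of an element of $U^{(\ell-1)}$. Since
$U''=[U',\gamma_3(U)]$, we have $e\ge s+a/2$. Take $n=\lfloor e\rfloor+1$. The
map $\pi$ induces a surjection $F/RF_n\to U/U_n$, which is an isomorphism
because $\gr\Gamma_n$ is a quotient of $\gr U$. So $\Gamma_n^{(\ell-1)}$ is
non-trivial and lies in the image of $F_e$. As $2e\ge n+b+a/2$,
Lemma~\ref{lem:Gamma} shows that $\Gamma_n$ is finite of derived length $\ell$.

For $\ell=2$ we use a variant of Macdonald's groups~\cite{Mac}. Let $G$ have
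the relators $([z,x]x^{-p^a})^\flat$ and $([z,y]y^{-p^b})^\flat$. Its
abelianization is $[p^a,p^b]$, and it maps onto the non-abelian group of order
$p^3$ and exponent $p$. Modulo $\gamma_4(G)$ we have $x^{p^a}=[z,x]$ and
$y^{p^b}=[z,y]$. Now compute modulo $\gamma_5(G)$. We get $[z,x,x]=[z,y,y]=1$,
then $[z,x]^{p^a}=[z,x^{p^a}]=1$, and likewise $[z,y]^{p^b}=1$. Hence
\[ z^{p^a}=[x^{p^a},y]=[z,x,y],\qquad
   z^{p^b}=[x,y^{p^b}]=[z,y,x]^{-1}=[z,x,y]^{-1}. \]
The order of $[z,x,y]$ thus divides $p^{b-a}+1$, so this element is trivial.
It follows that $\gamma_4(G)=\gamma_5(G)=1$, and $G$ is finite and metabelian.
\end{proof}

\section{Schur-$\sigma$ groups with a given section}\label{sec:sections}

\begin{theorem}\label{thm:main}
Let $p\ge17$ be prime, let $Q$ be a finite $p$-group, and let $1\le a\le b$.
There is a finite Schur-$\sigma$ group with abelianization $[p^a,p^b]$ that has
$Q$ as a section.
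\end{theorem}

From now on $p\ge17$. We shall find two odd relations in a subgroup of the
Nottingham group whose leading terms define a very small Lie algebra. Changing
the relations at a large depth then makes the group they define collapse just
enough to have finite rank, and a second change makes it finite. Presentations
of the Nottingham group itself, and of a central extension of its Lie algebra,
were studied by Ershov~\cite{Er} and Caranti~\cite{Car}. Its standard
generators, of depths $1$ and $2$, are not both inverted by $t\mapsto-t$, and
we use depths $1$ and $3$ instead.

Let $W$ be the Witt algebra over $\F_p$, and $V$ the $W$-module, with bases
$(e_n)_{n\in\Z}$ and $(f_n)_{n\in\Z}$ and
\[ [e_i,e_n]=(n-i)e_{n+i},\qquad [e_i,f_n]=(n+2i-13)f_{n+i}. \]
Both are graded by the subscripts. We often use that no non-zero element of $W$
is killed by both $e_1$ and $e_3$, or by all $e_n$ with $n$ large.

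Let $\ff$ be the free Lie algebra over $\F_p$ on $x,y$, with $\deg x=3$ and
$\deg y=1$. Put $E_1=y$, $E_3=x$ and $E_{i+1}=[y,E_i]/(i-1)$ for $i=3,4,5$. Let
$J$ be the ideal generated by
\[ r_7=[E_1,E_6]-5[E_3,E_4],\qquad r_9=[E_3,E_6]-3[E_4,E_5], \]
and let $L=\ff/J$. The following is proved in Section~\ref{sec:comp}.

\begin{proposition}\label{prop:L}
There is a homomorphism $L\to W\ltimes V$ with $y\mapsto e_1$ and
$x\mapsto e_3+9f_3$. Its image $S$ contains $f_{11}$, and $e_n,f_n$ for all
$n\ge13$. The image of $S$ in $W$ is spanned by $e_1$ and the $e_n$ with
$n\ge3$. The kernel $Z$ of $L\to S$ is central, and $Z_n=0$ unless
$n\in\{17,19\}$ or $n\equiv0,13\pmod p$.
\end{proposition}

Thus $W$ is a module for $\ff$, $L$ and $S$. Let $K$ be the kernel of $L\to W$.

\begin{lemma}\label{lem:ideals}
Let $I$ be a graded ideal of $L$.
\begin{itemize}
\item[(i)] If $I\not\subseteq K$, then $L/I$ is finite-dimensional.
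\item[(ii)] If $I\subseteq K$, then every homogeneous module map $I\to W$ is
zero.
\end{itemize}
\end{lemma}
\begin{proof}
Applying the $e_i$ with $i\ge3$ to one basis vector of $W$ or $V$ gives all
basis vectors of large degree outside one residue class modulo $p$. Repeating
this from a second vector, we see that a non-zero graded $L$-submodule of $W$
or $V$ contains all basis vectors of large degree.

(i) The image of $I$ in $S$ contains some $e_n+\lambda f_n$. Bracketing with
$f_{11}$ or $f_{13}$ shows that it meets $V$ non-trivially. So it contains $S_m$
for all large $m$. Then $L/I$ is central in large degrees, and vanishes in
large degrees because it is generated by $x$ and $y$.

(ii) Such a map kills $I\cap Z$, so it is defined on a graded submodule of $V$
in positive degrees, which we may assume non-zero. If it is not injective
there, its image is finite-dimensional, and hence zero. Suppose it is
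injective, of degree $d$. Now $y$ kills $f_n$ exactly for $n\equiv11$ and $e_n$
exactly for $n\equiv1$, while for $x$ the corresponding classes are $7$ and
$3$. This gives $d\equiv-10$ and $d\equiv-4$, which is impossible.
\end{proof}

For $r\ge13$ let $S_{\ge r}$ be the ideal of $S$ spanned by the $e_n,f_n$ with
$n\ge r$. A cochain has \emph{degree} $d$ if it raises total degree by $d$.

\begin{lemma}\label{lem:cocycle}
Let $i\in\{1,2\}$ and let $\omega$ be an $i$-cocycle of degree $d$ on
$S_{\ge r}$ with values in $W$. Suppose $d+13m\not\equiv0\pmod p$ for
$0\le m\le i$. Then $\omega$ restricts to a coboundary on $S_{\ge r'}$ for
some $r'\ge r$.
\end{lemma}
\begin{proof}
Let $T$ be the shift $e_n\mapsto e_{n+p}$, $f_n\mapsto f_{n+p}$. Then
$S_{\ge r}$ is the direct sum of $2p$ \emph{strings}, each freely generated
over $\F_p[T]$ by one basis vector. One string is the abelian subalgebra $\hh$
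spanned by the $h_k=e_{kp}$ with $kp\ge r$. On any string $h_k$ acts as $wT^k$,
where the weight $w$ is $n$ for $e_n$ and $n-13$ for $f_n$.

Consider multilinear maps $\psi$ of degree $d$ to $W$ from a product of $j\le i$
strings. Let $w_1,\dots,w_j$ be their weights, and suppose $m$ of them lie in
$V$. Define commuting operators by
$(\tau_\nu\psi)(\dots,u_\nu,\dots)=T^{-1}\psi(\dots,Tu_\nu,\dots)$. Then $h_k$
acts on these maps as $T^k\theta_k$, where
\[ \theta_k=d+13m+\sum_{\nu=1}^j w_\nu(1-\tau_\nu^k). \]
The polynomials $\theta_k$ have no common zero in
$(\overline{\F}_p^{\,\times})^j$: take $k$ divisible by the orders of the
coordinates. By the Nullstellensatz,
\begin{equation}\label{eq:null}
\text{the ideal generated by the $\theta_k$ contains a power of
$\tau_1\cdots\tau_j$.}
\end{equation}

On cochains of $\hh$ of degree $d$, the element $h_k$ acts as $dT^k$. It acts
as zero on cohomology, while $T$ is an automorphism of the module $W$. So
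$\omega$ is a coboundary on $\hh$, and we may assume that it vanishes there.

If $i=2$ we normalize further. On a given string put
$\beta_k(u)=T^{-k}\omega(h_k,u)$. The cocycle identity gives
$\theta_k\beta_l=\theta_l\beta_k$. Write $\tau^M=\sum\alpha_k\theta_k$
by~\eqref{eq:null}. Since $\tau$ is surjective on $1$-cochains, there is a
$\beta$ with $\tau^M\beta=\sum\alpha_k\beta_k$, and then
$\tau^M(\theta_l\beta-\beta_l)=0$ for all $l$. Do this on every string, taking
$\beta=0$ on $\hh$, and subtract the coboundary of $\beta$.

In both cases, after increasing $r$, we may now assume that $\omega$ vanishes
whenever one argument lies in $\hh$. The cocycle identity then says that
$\theta_k\omega=0$ for all $k$. By~\eqref{eq:null}, $\omega$ vanishes on some
$S_{\ge r'}$.
\end{proof}

\begin{lemma}\label{lem:obstruct}
Let $d\equiv-4\pmod p$. There are $s_7\in W_{d+7}$ and $s_9\in W_{d+9}$ such
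that no $\ff$-module map $J\to W$ sends $r_7,r_9$ to $s_7,s_9$.
\end{lemma}
\begin{proof}
Each pair $(\xi,\eta)\in W_{d+3}\oplus W_{d+1}$ defines a derivation
$D:\ff\to W$ with $Dx=\xi$ and $Dy=\eta$. The linear map
$(\xi,\eta)\mapsto(Dr_7,Dr_9)$ between two-dimensional spaces is not injective,
because the inner derivation given by $e_d$ kills $J$. Choose $(s_7,s_9)$
outside its image, and suppose that a module map $\varphi$ has these values.

Let $M$ be a copy of the module $W$ with $e_n$ placed in degree $n-d$. Then
\[ \mathcal E=(\ff\ltimes M)/\{u-\varphi(u):u\in J\} \]
is a graded extension of $L$ by the abelian ideal $M$. In it
$r_i(x+\xi,y+\eta)=s_i+Dr_i$ for $i=7,9$. We will find $\xi,\eta$ that make
both values zero, which is a contradiction. Lemma~\ref{lem:cocycle} applies at
each step because $d+j\not\equiv0\pmod p$ for
\[ j=0,\ 1,\ 3,\ 13,\ 14,\ 16,\ 17,\ 19,\ 26,\ 30,\ 32. \]

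Let $\tilde\zeta\in\mathcal E_n$ lift an element $0\ne\zeta\in Z_n$. Then
$u\mapsto[u,\tilde\zeta]$ is a $1$-cocycle $L\to W$ of degree $d+n$. Its values
on $Z$ are invariant, hence zero, so it is a cocycle on $S$. By
Lemma~\ref{lem:cocycle} we can change $\tilde\zeta$ by an element of $M$ so that
it vanishes on some ideal $S_{\ge r}$. All its values are then killed by
$S_{\ge r}$, so $\tilde\zeta$ is central. Factoring out such central lifts of a
basis of $Z$, we obtain an extension $\overline{\mathcal E}$ of $S$ by $M$.

By Lemma~\ref{lem:cocycle}, some $S_{\ge r}$ lifts to a graded subalgebra
$\tilde S_{\ge r}$ of $\overline{\mathcal E}$. The $M$-components of $\ad x$ and
$\ad y$ on this subalgebra are $1$-cocycles of degrees $d+3$ and $d+1$.
Increasing $r$ and applying the lemma again, we find $\xi,\eta$ such that
$x+\xi$ and $y+\eta$ normalize $\tilde S_{\ge r}$. The elements $s_i+Dr_i$ of
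$M$ then normalize $\tilde S_{\ge r}$. So they centralize it, and are zero.
\end{proof}

We return to groups. Write $D_n(G)$ for the Zassenhaus filtration. A finitely
generated pro-$p$ group has finite rank, or equivalently is $p$-adic analytic,
if and only if $D_n(G)=D_{n+1}(G)$ for some $n$~\cite[Theorem 11.4]{DDMS}. The
next lemma adapts Pink's countability argument~\cite{Pink}, using the count of
surjections made by Boston and Wood~\cite{BW}.

\begin{lemma}\label{lem:finite}
Suppose the odd relators $\rho_1,\rho_2\in F$ define a group of finite rank.
Then there are odd relators arbitrarily close to $\rho_1,\rho_2$ that define a
finite group.
\end{lemma}
\begin{proof}
For $g=(g_1,g_2)\in F^2$ let $G(g)=\langle x,y\mid g_1^\flat,g_2^\flat\rangle$.
By the criterion just quoted, $G(g)$ has finite rank for all $g$ near
$(\rho_1,\rho_2)$. It suffices to show that the $g$ for which $G(g)$ is
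infinite of finite rank lie in a set of Haar measure zero.

Let $H$ be a finite $p$-group on which $\sigma$ acts, with fixed subgroup $H^+$.
It has $[H:H^+]$ odd elements, so there are at most $[H:H^+]^2$ equivariant
surjections $F\to H$. Each factors through $G(g)$ precisely when $g_1,g_2$ map
into $H^+$, which has probability $[H:H^+]^{-2}$. The group $\Aut_\sigma(H)$ of
equivariant automorphisms acts freely on the surjections. So $G(g)$ maps
equivariantly onto $H$ with probability at most $1/|\Aut_\sigma(H)|$. If
instead $H$ is a finitely generated pro-$p$ group with $\Aut_\sigma(H)$
infinite, applying this to the quotients $H/D_n(H)$ gives probability zero.

An infinite $G(g)$ of finite rank has an infinite equivariant quotient $H$ in
which every non-trivial $\sigma$-invariant normal subgroup is open. We claim
that there are only countably many such pairs $(H,\sigma)$, and that
$\Aut_\sigma(H)$ is infinite for each. This will finish the proof. By Sylow's
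theorem the pair is determined by $\hat H=H\rtimes\langle\sigma\rangle$. Let
$\mathfrak g$ be the $\Q_p$-Lie algebra of $H$.

If $\mathfrak g$ has non-zero radical, then $H$ has a non-trivial abelian
characteristic subgroup. So $\hat H$ is an extension of a finite group $\Delta$
by a $\Z_p[\Delta]$-lattice $\Lambda$. There are countably many pairs
$(\Delta,\Lambda)$, and $H^2(\Delta,\Lambda)$ is finite. Every scalar close to
$1$ fixes the extension class, and so extends from $\Lambda$ to an automorphism
of $\hat H$. After composition with an inner automorphism this fixes $\sigma$.
Since inner automorphisms act on $\Lambda$ through $\Delta$, we obtain
infinitely many elements of $\Aut_\sigma(H)$.

If $\mathfrak g$ is semisimple, the kernel of the adjoint action of $H$ is
finite, hence trivial. As $\sigma$ acts non-trivially on $H$, the group $\hat H$
is a compact open subgroup of $\Aut(\mathfrak g)$. There are countably many
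semisimple $\mathfrak g$, and countably many such subgroups for each. Finally
$\sigma\ne-1$ on $\mathfrak g$, so $H^+$ is infinite, and it embeds in
$\Aut_\sigma(H)$ by conjugation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Nott_n$ be the group of automorphisms $t\mapsto t+O(t^{n+1})$ of
$\F_p[[t]]$, so that $\Nott=\Nott_1$ is the Nottingham group. Its graded Lie
algebra is the positive part of $W$, with $e_n=t^{n+1}\,d/dt$. Every finite
$p$-group embeds in $\Nott$, by a theorem of Leedham-Green and Weiss
(see~\cite{Cam}). Extending automorphisms from $\F_p[[t^3]]$ to $\F_p[[t]]$
embeds $\Nott$ in $\Nott_3$, so we may assume $Q\le\Nott_3$. Fix an even $d>0$
with $d\equiv-4\pmod p$ and $Q\cap\Nott_d=1$.

Let $\sigma$ act on $\Nott$ as conjugation by $t\mapsto-t$; it multiplies $e_n$
by $(-1)^n$. Define $\pi:F\to\Nott$ by sending $x$ and $y$ to odd elements with
leading terms $e_3$ and $e_1$. This time filter $F$ through
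$\F_p\langle\!\langle X,Y\rangle\!\rangle$, with $\deg X=3$ and $\deg Y=1$. Then
$\pi(F_n)\le\Nott_n$, and $\sigma$ acts on $F_n/F_{n+1}$ as $(-1)^n$. The
algebra $\gr F$ is the free restricted Lie algebra on $x,y$
(see~\cite{Laz} or~\cite[\S2]{EJ}). Thus it contains $\ff$, it is spanned by
the iterated $p$-th powers of a homogeneous basis of $\ff$, and
$[\ff,\gr F]\subseteq\ff$. Since $\ff_n$ maps onto $W_n$ for $n\ge3$,
\begin{equation}\label{eq:onto}
\pi(F)\ge\Nott_3\quad\text{and}\quad
\pi(F_n\cap[F,F])=\Nott_n\ \text{ for }n\ge4.
\end{equation}

Take elements of $[F,F]$ with leading terms $r_7$ and $r_9$, and multiply them
by $x^{p^a}$ and $y^{p^b}$ respectively. This does not change the leading
terms, and the images lie in $\Nott_8$ and $\Nott_{10}$. Correcting
by~\eqref{eq:onto} and applying $\flat$, we obtain odd elements
$\rho_7,\rho_9\in\ker\pi$ with leading terms $r_7,r_9$ and with images
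$x^{p^a},y^{p^b}$ in $F/[F,F]$. Let $s_7,s_9$ be as in
Lemma~\ref{lem:obstruct}. For $i=7,9$ choose an odd $v_i\in F_{d+i}\cap[F,F]$
such that $\pi(v_i)$ has class $s_i/2$ in $W_{d+i}$. Put
\[ G=\langle x,y\mid v_7\rho_7v_7,\ v_9\rho_9v_9\rangle=F/R. \]
The relators are odd, and $G$ has abelianization $[p^a,p^b]$. Moreover $G$ maps
onto $\pi(F)/\Nott_d$, which contains $Q$.

We claim that $G$ has finite rank. Let $\delta$ be the minimum of
$\deg\pi(g)-\deg g$ over $1\ne g\in R$, where $\deg1=\infty$. Since
$(s_7,s_9)\ne(0,0)$, we have $0\le\delta\le d$. Sending the class of
$g\in R\cap F_n$ to the class of $\pi(g)$ in $W_{n+\delta}$ defines a non-zero
$\ff$-module map
\[ \varphi:\gr R\to W. \]
Now $J\subseteq\gr R$. If $\delta=d$ then $\varphi(r_i)=s_i$ for $i=7,9$,
contrary to Lemma~\ref{lem:obstruct}. So $\delta<d$, and $\varphi(J)=0$.

Consider the ideal $I=(\ff\cap\gr R)/J$ of $L$. If $I\subseteq K$, then by
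Lemma~\ref{lem:ideals}(ii) the map $\varphi$ kills $\ff\cap\gr R$, and in
particular $[\ff,\gr R]$. Its values are then invariant, hence zero, which is
false. So $L/I$ is finite-dimensional by Lemma~\ref{lem:ideals}(i). It follows
that $\gr G$ is spanned by the iterated $p$-th powers of finitely many
homogeneous elements, so $[F:RF_n]$ grows at most polynomially in $n$. As
$F_{3n}\le D_n(F)$, the same is true of $[G:D_n(G)]$. Hence
$D_n(G)=D_{n+1}(G)$ for some $n$, proving the claim.

By Lemma~\ref{lem:finite}, an arbitrarily small change in the two odd relators
makes the group finite. A sufficiently small change preserves both the
abelianization and the quotient $\pi(F)/\Nott_d$.
\end{proof}

\begin{remark}
For $p\ge17$, no restriction inherited by sections can therefore hold for all
finite Schur-$\sigma$ groups, unless it holds for all finite $p$-groups. This
applies to a bound on the derived length, a bound on the rank, or a law. The
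heuristics of~\cite{BBH} then predict that every finite $p$-group is the Galois
group of an extension between two fields inside some finite $p$-class tower of
an imaginary quadratic field.
\end{remark}

\section{Explicit computation of the Lie algebra $L$}\label{sec:comp}

It remains to prove Proposition~\ref{prop:L}. We begin with the image. Put
$g_n=(-1)^{n-1}\binom9{n-2}$, so that $g_1=0$ and $g_n=0$ for $n\ge12$. In
$W\ltimes V$ let $E_n=e_n+g_nf_n$ for $n=1$ and $n\ge3$. Then, for $i\ne m$,
\begin{gather*}
[E_i,E_m]=(m-i)E_{i+m}+c(i,m)f_{i+m},\\
c(i,m)=(m+2i-13)g_m-(i+2m-13)g_i-(m-i)g_{i+m}.
\end{gather*}
We have $c(1,m)=0$ for $m\ge3$, $c(3,4)=0$, and the following values.
\[
\begin{array}{c|rrrrrrrrr}
i\backslash m&5&6&7&8&9&10&11&12&13\\\hline
3&0&0&0&-143&0&-117&-104&-126&-144\\
4&0&0&429&0&468&351&474&540&612\\
5&0&-715&0&-1092&-624&-1071&-1168&&\\
6&715&0&1638&546&1674&1557&1900&&
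\end{array}
\]
So the new meaning of $E_1,E_3,\dots,E_6$ agrees with the old one, and
$r_7,r_9$ map to zero. The elements
\begin{equation}\label{eq:basis}
E_1,\quad E_n\ (n\ge3),\quad f_{11},\quad f_n\ (n\ge13)
\end{equation}
span a subspace stable under $\ad E_1$ and $\ad E_3$. They all lie in $S$, by
induction on the degree, since $c(3,8)$ and $c(3,10)$ are non-zero. Thus they
form a basis of $S$.

We turn to the kernel $Z$. Choose homogeneous lifts to $L$ of the
basis~\eqref{eq:basis}, denoted by the same letters. For a basis element $b$,
let $\zeta(i,b)\in Z$ be the bracket $[E_i,b]$ in $L$ minus the lift of the
same bracket in $S$, and extend linearly in $b$. By the Jacobi identity, the
$Z$-component of $[[E_i,E_j],b]$ is
\begin{equation}\label{eq:jac}
\zeta(i,[E_j,b])-\zeta(j,[E_i,b])+[E_i,\zeta(j,b)]-[E_j,\zeta(i,b)].
\end{equation}
Fix a degree $n\ge12$. For $i=1,3,4,5,6$ put
\[ u_i=\zeta(i,E_{n-i}),\qquad t_i=\zeta(i,f_{n-i}), \]
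with $t_i=0$ if $f_{n-i}$ is not in the list~\eqref{eq:basis}. We write
$u=(u_1,u_3,u_4,u_5,u_6)$, and similarly $t$. For an element $\lambda$ of $Z$
write $\lambda'=[y,\lambda]$ and $\lambda''=[x,\lambda]$. The symbols
$u_i',t_i'$ are formed from the $u_i,t_i$ of degree $n-1$, and $u_i'',t_i''$
from those of degree $n-3$. Since $L_n=[y,L_{n-1}]+[x,L_{n-3}]$, the space
$Z_n$ is spanned by $u_1,u_3,t_1,t_3$, $[y,Z_{n-1}]$ and $[x,Z_{n-3}]$.

We will prove by induction on $n$ that
\begin{equation}\label{eq:ind}
[y,Z_{n-1}]=[x,Z_{n-3}]=0.
\end{equation}
Assume this in smaller degrees, so that $[E_j,Z_{n-j}]=0$ for $j\ge4$.
Apply~\eqref{eq:jac} to the definitions of $E_4,E_5,E_6$ and to $r_7,r_9$. With
$N=n-13$, we get the following equations, each valid when the indicated $b$ is
in the list~\eqref{eq:basis}:
\begin{equation}\label{eq:t}
\begin{aligned}
2t_4&=(N+2)t_1-(N-2)t_3+t_3'-t_1''&&(b=f_{n-4}),\\
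3t_5&=(N+3)t_1-(N-3)t_4+t_4'&&(b=f_{n-5}),\\
4t_6&=(N+4)t_1-(N-4)t_5+t_5'&&(b=f_{n-6}),\\
0&=(N+5)t_1-(N-5)t_6-5(N+1)t_3\\
&\qquad+5(N-1)t_4+t_6'-5t_4''&&(b=f_{n-7}),\\
0&=(N+3)t_3-(N-3)t_6-3(N+1)t_4\\
&\qquad+3(N-1)t_5+t_6''&&(b=f_{n-9}).
\end{aligned}
\end{equation}
Taking $b=E_m$ instead gives
\begin{equation}\label{eq:u}
\begin{aligned}
2u_4&=(n-7)u_1-(n-5)u_3+\epsilon_{13}+u_3'-u_1'',\\
3u_5&=(n-9)u_1-(n-6)u_4+\epsilon_{14}+u_4',\\
4u_6&=(n-11)u_1-(n-7)u_5+\epsilon_{15}+u_5',\\
0&=(n-13)u_1-(n-8)u_6-5(n-11)u_3+5(n-10)u_4\\
&\qquad+\epsilon_{16}-5\epsilon_{34}+u_6'-5u_4'',\\
0&=(n-15)u_3-(n-12)u_6-3(n-14)u_4+3(n-13)u_5\\
&\qquad+\epsilon_{36}-3\epsilon_{45}+u_6'',
\end{aligned}
\end{equation}
where $\epsilon_{ij}=c(j,n-i-j)\,t_i-c(i,n-i-j)\,t_j$. Eliminating
$u_4,u_5,u_6$ turns the last two equations of~\eqref{eq:u} into
\begin{equation}\label{eq:AB}
n(n-11)(n-13)\,\omega+A=0,\qquad n(n-3)(n-13)\,\omega+B=0.
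\end{equation}
Here $24\omega=(n-2)u_3-(n-6)u_1$. To compute $A$ and $B$, set $u_1=u_3=0$,
solve the first three equations, and evaluate the right-hand sides of the last
two. From~\eqref{eq:AB} we obtain
\[ C:=(n-3)A-(n-11)B=0. \]

Subtracting $\lambda\in Z_n$ from the lift of $f_n$ adds $(N+i)\lambda$ to each
$t_i$ for which $f_{n-i}$ is a basis element. Subtracting it from the lift of
$E_n$ adds $(n-2i)\lambda$ to $u_i$. We always fix the lift of $f_n$ first.

\begin{lemma}\label{lem:step}
Suppose that \eqref{eq:ind} holds up to degree $n$, and that $t=0$ in degree
$n$. If $n\not\equiv0,13\pmod p$ then $Z_n=0$. Otherwise, for a suitable lift
of $E_n$, the space $Z_n$ is spanned by an element $\lambda$ with
\[ u=\lambda(0,4,10,20,35)\ \text{ if }n\equiv0,\qquad
   u=\lambda(0,3,-12,28,-42)\ \text{ if }n\equiv13. \]
\end{lemma}
\begin{proof}
Here $A=B=0$, so $8n(n-13)\omega=0$. If $\omega=0$, a change of lift makes
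$u_1=u_3=0$, and $Z_n=0$. If $n\equiv0$ or $13$, make $u_1=0$ and
use~\eqref{eq:u}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:L}]
Only the statements about $Z$ remain. We have $L_2=0$, and $\dim L_n\le1$ for
$n\le7$ by $r_7$. The identities
\begin{align*}
[y,[E_3,E_4]]&=3[E_3,E_5],& [y,[E_3,E_5]]&=2[E_4,E_5]+4[E_3,E_6],\\
[y,[E_4,E_5]]&=4[E_4,E_6],& [y,[E_3,E_6]]&=2[E_4,E_6]+5[E_3,E_7]
\end{align*}
and $r_9$ show that $L_n=[y,L_{n-1}]$ for $n=8,9,10$. Then $\dim L_{11}\le2$. So
$Z_n=0$ for $n\le11$. We now go through the higher degrees, choosing the lifts
so that $t_1=0$ for $14\le n\le22$. All the integers we divide by have prime
factors at most $13$.

\emph{Degrees $12$ to $16$.} For $n=12$ only $t_1$ occurs. We find $A=2145t_1$,
$B=-1287t_1$ and $C=144\cdot143\,t_1$. So $t=0$, and $Z_{12}=0$ by
Lemma~\ref{lem:step}. Next $\dim L_{13}\le\dim L_{12}+\dim L_{10}=2$, so
$Z_{13}=0$. For $n=15$, equations~\eqref{eq:t} give $t=0$. For $n=14$ and
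$n=16$ they leave only $t_3$, and
\begin{align*}
n=14:&\quad A=-2145t_3,\quad B=715t_3,\quad C=-180\cdot143\,t_3;\\
n=16:&\quad A=-2340t_3,\quad B=1638t_3,\quad C=-270\cdot143\,t_3.
\end{align*}
Hence $Z_{14}$, $Z_{15}$ and $Z_{16}$ vanish in turn.

\emph{Degree $17$.} Making $u_1=0$, we get $t=\tau(0,1,-1,0,0)$ and
$u=\kappa(0,1,-6,22,-55)$ for some $\tau,\kappa$. Here $A=-1170\tau$,
so~\eqref{eq:AB} gives
\[ 17\kappa=78\tau. \]
Thus $\kappa$ spans $Z_{17}$.

\emph{Degree $18$.} The first, second and fourth equations of~\eqref{eq:t} give
$t=\tau'(0,\frac16,\frac14,-\frac12,0)$. Then $A=-200\kappa'-525\tau'$ and
$B=-165\kappa'+45\tau'$, so
\[ C=-1845\kappa'-8190\tau'=-30\cdot11^2\,\kappa'. \]
Hence $\kappa'=0$, and $Z_{18}=0$.

\emph{Degree $19$.} Making $u_3=0$, we get $t=\mu(0,1,-2,2,-1)$ and
$u=\nu(3,0,18,-68,210)$ for some $\mu,\nu$. Here $A=-1440\mu$,
so~\eqref{eq:AB} gives
\[ 247\nu=-240\mu. \]
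Thus $\nu$ spans $Z_{19}$.

\emph{Degree $20$.} Equations~\eqref{eq:t} give
$t=\mu'(0,\frac3{10},-\frac14,-\frac13,\frac34)$ and $5\tau''=22\mu'$. Then
\[ A=-738\mu'+648\nu'+30\kappa'',\qquad B=-702\mu'+418\nu'-55\kappa'', \]
so $C=-6228\mu'+7254\nu'+1005\kappa''$. In terms of $\nu'$ and $\kappa''$, the
equations $5\tau''=22\mu'$ and $C=0$ read
\[ 35321\,\nu'+1700\,\kappa''=0,\qquad 91091\,\nu'+6700\,\kappa''=0. \]
The determinant is $2^5\cdot5^3\cdot11^2\cdot13^2$. Hence $\nu'=\kappa''=0$,
and $Z_{20}=0$.

\emph{Degree $21$.} The first four equations of~\eqref{eq:t} give $135t_3=0$.
So $t=0$ and $Z_{21}=0$.

\emph{Degree $22$.} The first three equations of~\eqref{eq:t} give
$t=t_3(0,1,-\frac72,7,-\frac{35}4)$. The element $[E_1,E_{10}]-9[E_5,E_6]$ of
$L$ is a multiple of $f_{11}$, so it commutes with $f_{11}$. By~\eqref{eq:jac}
this means $18t_1=9(10t_5-8t_6)$, whence $140t_3=0$ and $t=0$. Now $A=240\nu''$
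and $B=762\nu''$, so $C=-2\cdot3\cdot7^2\cdot13\,\nu''$. Hence $\nu''=0$, and
$Z_{22}=0$.

\emph{Degrees $n\ge23$.} Inductively $t=0$ in degrees $20,\dots,n-1$. So all
five equations~\eqref{eq:t} hold, without primed terms. Eliminating
$t_4,t_5,t_6$ shows that $(N+1)t_3-(N+3)t_1$ is killed by both
\[ N^3-15N^2+26N-120\quad\text{and}\quad N(N^2-N+18). \]
These have no common root in $\F_p$. Indeed a common root is non-zero, so it
satisfies $N^2=N-18$; the first polynomial then equals $132-6N$; and $N=22$
gives $N^2-N+18=480\ne0$. A change in the lift of $f_n$ therefore makes $t=0$.

By Lemma~\ref{lem:step}, at most one of $Z_{n-1}$ and $Z_{n-3}$ is non-zero,
and if one is then $n\equiv1,3,14$ or $16\pmod p$. With $\lambda$ as in that
lemma, we find:
\[
\begin{array}{c|rrrr}
n\bmod p&1&3&14&16\\\hline
A&50\lambda'&-50\lambda''&-138\lambda'&60\lambda''\\
B&3\lambda'&35\lambda''&-66\lambda'&-42\lambda''\\
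C&-70\lambda'&280\lambda''&-1320\lambda'&990\lambda''
\end{array}
\]
In each case $C=0$ gives~\eqref{eq:ind}. This completes the induction, so $Z$
is central, and Lemma~\ref{lem:step} gives the stated restriction on its
degrees.
\end{proof}

The computation divides by every prime up to $13$, and we have not proved
Theorem~\ref{thm:main} for those primes. Nor do we show that any of the groups
constructed here comes from a number field, so the question in~\cite{BB} on the
lengths of actual towers is not settled. On the group-theoretic side we are
left with the following.

\begin{question}
Does Theorem~\ref{thm:main} hold for $3\le p\le13$? Can ``section'' be replaced
by ``subgroup''?
\end{question}

\end{document}
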